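\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bi{\mathbf i}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fs{\mathfrak s}
\def\ft{\mathfrak t}\def\fu{\mathfrak u}\def\fz{\mathfrak z}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\ttE{\mathtt E}\def\tss{\mathrm{ss}}\def\tAd{\mathrm{Ad}}\def\tad{\mathrm{ad}}
\def\tSL{\mathrm{SL}}\def\op{\oplus}

\begin{document}

\title{Classification of commuting horizontal $\tSL(2)$s}
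\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every Mumford--Tate domain, we parameterize the horizontal $\tSL(2)^n$s by flags of Levi subalgebras that satisfy $n$ root-counting equations. We then extend the classification to equivariant horizontal maps from arbitrary Hermitian symmetric domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=G_\bR/K^0$ be a Mumford--Tate domain. By the orbit theorems of Schmid \cite{Sch} and Cattani--Kaplan--Schmid \cite{CKS}, a variation of Hodge structure degenerating in $n$ variables is modelled on $n$ commuting horizontal $\tSL(2)$s. (For Mumford--Tate domains see Kerr--Pearlstein--Robles \cite{KPR}.) One would therefore like a list of these \emph{horizontal $\tSL(2)^n$s} up to the action of $G_\bR$.

Robles \cite[Theorems 5.5 and 5.9]{Rob} found the list for $n=1$. Fix a point of $D$ with grading element $\ttE$, and a complexified compact Cartan subalgebra $\fh\ni\ttE$. Let $W^0$ be the stabilizer of $\ttE$ in the Weyl group. Her parameters are the $W^0$--classes of Levi subalgebras $\fl\supset\fh$ with
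\begin{equation}\label{E:rob}
 \mathrm{rank}\,\fl^\tss+\#\{\alpha\in\Delta(\fl)\mid\alpha(\ttE)=0\}
 \ =\ \#\{\alpha\in\Delta(\fl)\mid\alpha(\ttE)=1\}.
\end{equation}
She assumes that the horizontal distribution is bracket--generating; that hypothesis is removed in \cite[\S1.8]{KPR}. She also proposed to treat commuting $\tSL(2)$s inductively. This was taken up in \cite{KPR}, which is the closest earlier work. It gives an algorithm for the \emph{polarized relation}, which records when two one-variable classes are the first factor and the diagonal of a commuting pair. It also gives closed answers for that relation on period domains, Hermitian symmetric domains and complete flag domains.

Our main result (Theorem \ref{T:main}) is a classification of the commuting systems themselves, in closed form, for all $n$ and all $D$. Given Levi subalgebras $\fh=\fl_0\subset\fl_1\subset\cdots\subset\fl_n$, let $\pi_k(\ttE)$ be the component of $\ttE$ in $\fl_k^\tss$, and put $Z_k=2\pi_k(\ttE)-2\pi_{k-1}(\ttE)$. We prove that \emph{the $G_\bR$--classes of horizontal $\tSL(2)^n$s are in bijection with the $W^0$--classes of flags such that, for $1\le k\le n$,}
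\begin{equation}\label{E:dist}
 \mathrm{rank}\,\fl_k^\tss+\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\,
 \#\left\{\alpha\in\Delta(\fl_k)\ \middle|\
 \begin{array}{l}\alpha(Z_i)=2\ \text{ for } i\in I,\\
 \alpha(Z_i)=0\ \text{ for } i\notin I,\ i\le k\end{array}\right\}\ =\ 0.
\end{equation}
For $n=1$ this is \eqref{E:rob}. The parameters are read off from the root system of $\fg_\bC$: one does not have to construct nilpotent elements, their centralizers, or the component groups of those centralizers. Statement and proof are uniform in the type of $\fg_\bC$. The case $n=2$ gives a formula for the polarized relation on every Mumford--Tate domain (Corollary \ref{C:pol}).

A horizontal $\tSL(2)^n$ is an equivariant horizontal map from a polydisc to $D$. Our second result (Theorem \ref{T:herm}) replaces the polydisc by any Hermitian symmetric domain. For Hermitian symmetric $D$ this problem was solved by Satake \cite{Sat} and Ihara \cite{Iha}; for variations of Calabi--Yau type see Friedman and Laza \cite{FL}. The factors other than discs contribute one further parameter, an irreducible homomorphism into $\fl_0$. When $\fl_0$ is of classical type, these homomorphisms are also detected by a single root count (Theorem \ref{T:one}). We have not been able to prove that last criterion in exceptional type. So if the source is not a polydisc and $\fl_0$ has an exceptional factor, the further parameter must be taken from the known lists of semisimple subalgebras. Theorem \ref{T:main} does not use such lists.

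The proof extends the method of Bala and Carter \cite{BC}, whose graded versions are due to Vinberg \cite{Vin} and Robles. As in the inductive approach, each $\tSL(2)$ is sought in the centralizer of its predecessors. The new point is that a nested choice of Cartan subalgebras in these centralizers is unique up to conjugacy (Proposition \ref{P:flag}). This choice produces the flag, and the existence of each new $\tSL(2)$ then becomes the equation \eqref{E:dist} (Proposition \ref{P:exist}). Background is collected in \S\S\ref{S:rt}--\ref{S:ht}, and the flags are studied in \S\ref{S:flags}. The theorems are proved in \S\ref{S:class}, which ends with examples, including the following.

\begin{example}\label{eg:intro}
The $F_4$--domain with Hodge numbers $(6,14,6)$ carries four nontrivial classes of horizontal $\tSL(2)$s \cite[Example 1.2]{Rob}. Its horizontal $\tSL(2)^n$s are indexed by the $n$--tuples of nonnegative integers with sum at most $4$, so there are $\binom{n+4}{4}$ classes. The polarized relation is a linear order.
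\end{example}

\section{Representation theory background}\label{S:rt}

\subsection{Centralizers and Levi subalgebras}

Let $\fg$ be a complex semisimple Lie algebra with adjoint group $G$. A \emph{reductive subalgebra} $\fm$ will mean the Lie algebra of a connected reductive algebraic subgroup, which we denote by the corresponding capital letter $M$. A subalgebra is \emph{toral} if it is abelian and consists of semisimple elements.

The centralizer in $\fm$ of a toral or semisimple subalgebra of $\fm$ is again reductive. The maximal toral subalgebras of $\fm$ are its Cartan subalgebras; they are self-centralizing and $M$--conjugate. Applying this to the centralizer of a toral $\fb\subset\fm$ gives:
\begin{equation}\label{E:conj}
\parbox{0.85\textwidth}{\emph{Two Cartan subalgebras of $\fm$ that contain $\fb$ are conjugate under the connected centralizer of $\fb$ in $M$.}}
\end{equation}
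In particular, two $M$--conjugate tuples of elements of a Cartan subalgebra are conjugate under the Weyl group of $\fm$.

Fix a Cartan subalgebra $\fh\subset\fg$. A \emph{Levi subalgebra} is the centralizer $\fl$ of a subspace of $\fh$; its set of roots is $\Delta(\fl)$. We have $\fl=\fz(\fl)\op\fl^\tss$, and $\fl$ is the centralizer of its center $\fz(\fl)$. Let $\pi_\fl:\fl\to\fl^\tss$ be the projection.

\subsection{Standard triples}

A \emph{standard triple} $\{e,Z,f\}$ satisfies $[Z,e]=2e$, $[Z,f]=-2f$ and $[e,f]=Z$. We call $Z$ its \emph{neutral element}, and we allow the zero triple. In the next lemma, (a) is the Bala--Carter criterion and (b) is Mal'cev's theorem. We include the proof because we need (a) with no hypothesis on the eigenvalues.

\begin{lemma}\label{L:BC}
Let $\fm$ be reductive, let $Z\in\fm$ be semisimple, and let $\fm(b)$ be the $b$--eigenspace of $\tad\,Z$.
\begin{itemize}
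\item[(a)] If $\dim\fm(0)=\dim\fm(2)$, then $Z$ is the neutral element of a standard triple in $\fm$.
\item[(b)] Any two standard triples in $\fm$ with neutral element $Z$ are conjugate under $M(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Vinberg's theorem says that in a $\bZ$--graded semisimple Lie algebra the degree zero group has an open orbit on the degree one piece \cite[Theorem 10.19]{Kna}. Apply it to the derived algebra of the reductive algebra $\bigoplus_{j\in\bZ}\fm(2j)$. We obtain $e\in\fm(2)$ such that $\tad\,e:\fm(0)\to\fm(2)$ is onto.

Under the hypothesis of (a), this map is bijective. Its transpose with respect to a nondegenerate invariant form is $-\tad\,e:\fm(-2)\to\fm(0)$. Hence $Z=[e,f]$ for some $f\in\fm(-2)$.

For any standard triple $\{e,Z,f\}$, the map $\tad\,e$ sends $\fm(0)$ onto $\fm(2)$ and is injective on $\fm(-2)$. So $e$ lies in the unique open orbit, and $e$ determines $f$. This proves (b).
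\end{proof}

\subsection{Counting invariants}

Let $Z_1,\dots,Z_k$ be commuting semisimple operators on a vector space $V$. For $I\subset\{1,\dots,k\}$, let $V_I$ be the subspace on which $Z_i=2$ for $i\in I$ and $Z_i=0$ for $i\notin I$. Put
\[
 \chi(V;Z_1,\dots,Z_k)\ :=\ \sum_I(-1)^{|I|}\dim V_I .
\]
An irreducible $\fsl_2$--module has $\chi=1$ if it is trivial, and $\chi=0$ otherwise. Taking tensor products, we see that if $V$ is a module for $k$ commuting standard triples with neutral elements $Z_i$, then
\begin{equation}\label{E:inv}
 \chi(V;Z_1,\dots,Z_k)\ =\ \dim\{\text{invariant vectors in }V\}.
\end{equation}

More generally, let $\fs$ be semisimple, with Weyl group $W_\fs$ and half sum of positive roots $\delta$. By the Weyl character formula, the multiplicity of the trivial character in a virtual character $\sum_\mu d(\mu)e^\mu$ of $\fs$ is
\begin{equation}\label{E:weyl}
 \sum_{w\in W_\fs}\mathrm{sgn}(w)\,d(\delta-w\delta).
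\end{equation}

\section{Hodge theory background}\label{S:ht}

\subsection{Mumford--Tate domains}

We follow \cite[\S3]{Rob}; in particular $G_\bR$ is connected. The center of $G_\bR$ acts trivially on the objects to be classified. So we take $\fg=\fg_\bC$ semisimple, and $G_\bR\subset G$.

A point $\varphi\in D$ gives a Hodge decomposition $\fg=\bigoplus\fg^p$, where $\fg^p=\fg^{p,-p}$ is the $p$--eigenspace of an element $\ttE\in\bi\fg_\bR$. The map $\theta$ acting on $\fg^p$ by $(-1)^p$ is a Cartan involution. Thus $\sigma(x)=\theta(\bar x)$ is conjugation with respect to a compact real form $\fu$. Let $U\subset G$ be the corresponding maximal compact subgroup.

The centralizer $G^0$ of $\ttE$ in $G$ is connected, and $K^0=G^0\cap U$ is the stabilizer of $\varphi$ in $G_\bR$. Fix a maximal abelian subalgebra $\ft$ of $\fg^0\cap\fu$, and take $\fh=\ft\otimes\bC$. The Weyl group $W^0$ of $(\fg^0,\fh)$ has representatives in $K^0$. We do not assume that the horizontal distribution is bracket--generating.

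\subsection{Horizontal homomorphisms}\label{S:hor}

Let $\fs_\bR$ be the Lie algebra of the automorphism group of a Hermitian symmetric domain $B$. A base point of $B$ gives a decomposition $\fs=\fs^{-1}\op\fs^0\op\fs^1$ into eigenspaces of an element $\varepsilon$, and involutions $\theta,\sigma$ as above.

A homomorphism $\upsilon:\fs\to\fg$ is \emph{graded} if $\upsilon(\fs^p)\subset\fg^p$ for all $p$. It is \emph{horizontal at $\varphi$} if, in addition, $\upsilon(\fs_\bR)\subset\fg_\bR$. In that case it induces an equivariant, horizontal, holomorphic map $B\to D$ taking the base point to $\varphi$. Set
\[
 \Upsilon_D(\fs)\ :=\ \{(\upsilon,\varphi')\mid \upsilon\text{ is horizontal at }\varphi'\in D\}/G_\bR .
\]
The point $\varphi'$ is part of the data, and $\upsilon$ need not be injective. As $D$ is homogeneous, $\Upsilon_D(\fs)$ is the set of $K^0$--classes of homomorphisms horizontal at $\varphi$.

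For $\fs=\fsl_2^{\op n}$ we write $\Upsilon^n_D$, and speak of horizontal $\tSL(2)^n$s. At $\varphi$, such an object consists of $n$ commuting standard triples $\{e_k,Z_k,\bar e_k\}$ with $e_k\in\fg^1$.

\subsection{Removing the reality condition}

If $\upsilon$ is graded, then $\ttE$ and $\upsilon(\varepsilon)$ commute, and they act in the same way on $\upsilon(\fs)$. Therefore
\begin{equation}\label{E:zeta}
 \zeta\ :=\ \ttE-\upsilon(\varepsilon)
\end{equation}
is semisimple, has rational eigenvalues, and centralizes $\upsilon(\fs)$. The following is a graded form of a standard argument; compare \cite{Mos,Sek}.

\begin{proposition}\label{P:real}
The natural map from $\Upsilon_D(\fs)$ to the set of $G^0$--classes of graded homomorphisms $\fs\to\fg$ is a bijection.
\end{proposition}

\begin{proof}
A graded homomorphism commutes with $\theta$. So it is horizontal at $\varphi$ exactly when it commutes with $\sigma$.

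Write $g\in G$ as $u\exp X$ with $u\in U$ and $X\in\bi\fu$. Suppose that $\sigma\tAd_g=\tAd_g\sigma$ on a $\sigma$--stable subspace $V\subset\fg$. Since $\sigma\tAd_g\sigma=\tAd_u\exp(-\tad X)$, the map $\exp(2\,\tad X)$ is the identity on $V$. As $\tad X$ is diagonalizable with real eigenvalues, it kills $V$. Hence
\begin{equation}\label{E:polar}
 \tAd_g=\tAd_u\quad\text{on }V.
\end{equation}
If $\upsilon$ and $\tAd_g\upsilon$ are horizontal at $\varphi$ and $g\in G^0$, take $V=\upsilon(\fs)+\bC\ttE$. Then $u\in K^0$ and $\tAd_g\upsilon=\tAd_u\upsilon$. This proves injectivity.

Now let $\upsilon$ be graded, and let $S$ be the simply connected group of $\fs$. Then $\upsilon$ and a positive multiple of $\zeta$ integrate to a homomorphism $S\times\bC^*\to G$. Let $S_c$ be the compact form of $S$ defined by $\sigma$. Some $g\in G$ conjugates the image of $S_c\times S^1$ into $U$. Then $\tAd_g\upsilon$ commutes with $\sigma$, and $\tAd_g\ttE\in\bi\fu$ by \eqref{E:zeta}. Apply \eqref{E:polar} with $V=\bC\ttE$. We find that $u^{-1}g\in G^0$, and this element conjugates $\upsilon$ to a graded homomorphism commuting with $\sigma$.
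\end{proof}

\section{Distinguished flags}\label{S:flags}

\subsection{Definition}

A \emph{flag} $\fl_\bullet$ of length $n$ is a sequence of Levi subalgebras $\fl_0\subset\fl_1\subset\cdots\subset\fl_n$; repetitions are allowed. Write $\pi_k=\pi_{\fl_k}$ and, for $1\le k\le n$,
\begin{equation}\label{E:Z}
 Z_k\ :=\ 2\pi_k(\ttE)-2\pi_{k-1}(\ttE)\ \in\ \fl_k^\tss\cap\fz(\fl_{k-1}).
\end{equation}
The membership holds because $\fl_{k-1}^\tss\subset\fl_k^\tss$, while $\ttE-\pi_k(\ttE)$ and $\ttE-\pi_{k-1}(\ttE)$ both lie in $\fz(\fl_{k-1})$. The flag is \emph{distinguished} if $\fl_0=\fh$ and
\[
 \chi(\fl_k^\tss;Z_1,\dots,Z_k)=0\qquad(1\le k\le n).
\]
In terms of roots, these are the equations \eqref{E:dist}.

In order to prove both classification theorems at once, we work with
\begin{equation}\label{E:s}
 \fs=\fs_0\op\fs_1\op\cdots\op\fs_n ,\qquad \fs_k=\fsl_2\ \text{ for }k\ge1,
\end{equation}
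where $\fs_0$ is zero or any algebra as in \S\ref{S:hor}. Write $\varepsilon=\varepsilon_0+\dots+\varepsilon_n$ accordingly, and $\fs_{\le k}=\fs_0\op\dots\op\fs_k$. Given $\upsilon:\fs\to\fg$, put $H_k=\upsilon(\varepsilon_k)$. For $k\ge1$, the neutral element of the $k$th triple is $2H_k$.

We say that $\upsilon$ is \emph{adapted} to $\fl_\bullet$ if, for $0\le k\le n$,
\begin{itemize}
\item[(i)] $\upsilon(\fs_{\le k})$ lies in $\fl_k^\tss$, and its centralizer in $\fl_k^\tss$ is zero;
\item[(ii)] $H_0+\dots+H_k=\pi_k(\ttE)$.
\end{itemize}
An adapted homomorphism is graded, since $\ttE-\upsilon(\varepsilon)$ is central in $\fl_n$. Its neutral elements are the $Z_k$ of \eqref{E:Z}. If $\fs_0=0$, then (i) forces $\fl_0=\fh$.

\subsection{The flag underlying a graded homomorphism}

\begin{proposition}\label{P:flag}
\emph{(a)} Every graded $\upsilon$ is $G^0$--conjugate to a homomorphism adapted to some flag. If $\upsilon$ is horizontal at $\varphi$, the conjugating element may be taken in $K^0$.

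\emph{(b)} Suppose that $\upsilon$ and $\upsilon'$ are adapted to $\fl_\bullet$ and $\fl'_\bullet$, and are $G^0$--conjugate. Then some $x\in G^0$ normalizes $\fh$, carries each $\fl_k$ to $\fl_k'$, and carries $\upsilon|_{\fs_0}$ to an $L_0'$--conjugate of $\upsilon'|_{\fs_0}$.
\end{proposition}

\begin{proof}
For $-1\le k\le n$, let $\fc_k$ be the centralizer of $\upsilon(\fs_{\le k})$ in $\fg$; thus $\fc_{-1}=\fg$. A \emph{chain} for $\upsilon$ is a sequence $\fa_{-1}\supset\fa_0\supset\dots\supset\fa_n$ in which $\fa_k$ is a Cartan subalgebra of $\fc_k$ containing
\[
 \fb_k\ :=\ \begin{cases}\bC\zeta,&k=n,\\ \fa_{k+1}+\bC H_{k+1},&k<n.\end{cases}
\]
Chains exist, by descending induction: once $\fa_{k+1}$ is chosen, $\fb_k$ is a toral subalgebra of $\fc_k$. Note that $\fb_k$ contains $\zeta,H_{k+1},\dots,H_n$, so that
\begin{equation}\label{E:rest}
 \ttE-(H_0+\dots+H_k)\ \in\ \fb_k\ \subset\ \fa_k .
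\end{equation}

(a) Choose a chain. By \eqref{E:rest}, $\fa_{-1}$ is a Cartan subalgebra of $\fg$ containing $\ttE$. After conjugating by $G^0$, we may assume that $\fa_{-1}=\fh$.

If $\upsilon$ is horizontal at $\varphi$, then the $\fc_k$ are $\sigma$--stable and $\zeta,H_k\in\bi\fu$. In this case choose each $\fa_k$ to be the complexification of a maximal abelian subalgebra of $\fc_k\cap\fu$. Then $\fa_{-1}$ is $K^0$--conjugate to $\fh$.

Let $\fl_k$ be the centralizer of $\fa_k$ in $\fg$. It contains $\upsilon(\fs_{\le k})$, necessarily inside $\fl_k^\tss$. Since $\fa_k$ is self-centralizing in $\fc_k$,
\[
 \fz(\fl_k)\ \subset\ \fl_k\cap\fc_k\ =\ \fa_k\ \subset\ \fz(\fl_k).
\]
So $\fl_k^\tss\cap\fc_k=0$, which is (i). Condition (ii) follows from \eqref{E:rest}.

(b) Put $\fa_{-1}=\fh$, and $\fa_k=\fz(\fl_k)$ for $k\ge0$. By (i), the centralizer of $\fa_k$ in $\fc_k$ is $\fl_k\cap\fc_k=\fa_k$, so $\fa_k$ is a Cartan subalgebra of $\fc_k$. By (ii) and \eqref{E:Z}, it contains $\fb_k$. Thus $\fa_\bullet$ is a chain for $\upsilon$. Define the chain $\fa'_\bullet$ for $\upsilon'$ in the same way.

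For $k=n,n-1,\dots,-1$ we construct $g_k\in G^0$ such that
\[
 \tAd_{g_k}\upsilon=\upsilon'\ \text{ on }\fs_{\le k},\qquad
 \tAd_{g_k}H_j=H_j'\ \text{ for all }j,\qquad
 \tAd_{g_k}\fa_j=\fa_j'\ \text{ for }j\ge k .
\]
Begin with any $g_{n+1}\in G^0$ carrying $\upsilon$ to $\upsilon'$. Suppose that $g_{k+1}$ is given. It carries $\fc_k$ to $\fc_k'$ and $\fb_k$ to $\fb_k'$. So $\tAd_{g_{k+1}}\fa_k$ and $\fa'_k$ are Cartan subalgebras of $\fc_k'$ containing $\fb'_k$. By \eqref{E:conj}, some $y_k$ in the connected centralizer of $\fb_k'$ in $C_k'$ carries the first to the second.

The element $y_k$ fixes $\upsilon'(\fs_{\le k})$ and $\fb_k'$ pointwise. It therefore fixes $\zeta'$, every $H_j'$, the element $\ttE$, and every $\fa_j'$ with $j>k$. So $g_k=y_kg_{k+1}$ has the required properties.

Take $x=g_{-1}$. It normalizes $\fh$ and carries $\fl_k$ to $\fl'_k$. On $\fs_0$ we have $\tAd_x\upsilon=\tAd_{y_{-1}}\upsilon'$. Finally $y_{-1}\in L'_0$, because $\fa_0'\subset\fb'_{-1}$.
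\end{proof}

\subsection{Recovering the homomorphism}

Let $\fl$ be a Levi subalgebra. A homomorphism $\rho:\fs_0\to\fl^\tss$ is \emph{irreducible} if its centralizer in $\fl^\tss$ is zero. It is \emph{normalized} if $\rho(\varepsilon_0)=\pi_\fl(\ttE)$.

\begin{proposition}\label{P:exist}
Let $\fl_\bullet$ be a flag, and let $\rho:\fs_0\to\fl_0^\tss$ be irreducible and normalized. Let $\fm_k$ be the centralizer of $\rho(\fs_0)$ in $\fl_k^\tss$. Then $\rho$ extends to a homomorphism $\fs\to\fg$ adapted to $\fl_\bullet$ if and only if
\begin{equation}\label{E:marked}
 \chi(\fm_k;Z_1,\dots,Z_k)=0\qquad(1\le k\le n).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:Z}, the elements $Z_1,\dots,Z_k$ lie in $\fm_k$, so the condition makes sense. Suppose they are the neutral elements of commuting triples in $\fm_k$. Then, by \eqref{E:inv}, the left side of \eqref{E:marked} is the dimension of the centralizer in $\fl_k^\tss$ of $\rho(\fs_0)$ and these triples. This proves necessity. For sufficiency, it shows that we need only construct commuting triples $\{e_k,Z_k,f_k\}\subset\fm_k$.

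Suppose that the first $k-1$ triples have been constructed. They lie in $\fm_{k-1}\subset\fm_k$. Let $\fm$ be their centralizer in $\fm_k$; it is reductive. Since $Z_k$ is central in $\fl_{k-1}$, it belongs to $\fm$. The $b$--eigenspace $\fm_k(b)$ of $\tad\,Z_k$ is a module for the first $k-1$ triples, and its space of invariants is $\fm(b)$. So \eqref{E:inv} gives
\begin{align*}
 \dim\fm(0)-\dim\fm(2)
 &=\chi(\fm_k(0);Z_1,\dots,Z_{k-1})-\chi(\fm_k(2);Z_1,\dots,Z_{k-1})\\
 &=\chi(\fm_k;Z_1,\dots,Z_k)\ =\ 0 .
\end{align*}
Lemma \ref{L:BC}(a) now provides the $k$th triple.
\end{proof}

\begin{lemma}\label{L:unique}
Two graded homomorphisms $\fs\to\fg$ that agree on $\fs_0$ and have the same neutral elements $Z_1,\dots,Z_n$ are $G^0$--conjugate.
\end{lemma}

\begin{proof}
The two homomorphisms have the same $\zeta$. Suppose that they agree on $\fs_{\le k-1}$. Let $\fm$ be the centralizer of the image of $\fs_{\le k-1}$ and of $Z_{k+1},\dots,Z_n,\zeta$. It is reductive and contains both $k$th triples. By Lemma \ref{L:BC}(b), an element of $M(0)$ carries one of these triples to the other. This element fixes the image of $\fs_{\le k-1}$, every $Z_j$, and $\zeta$. Hence it fixes $\ttE$, and we conclude by induction on $k$.
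\end{proof}

\section{Classification theorems}\label{S:class}

\subsection{Horizontal $\tSL(2)^n$s}

Let $\Lambda^n$ be the finite set of $W^0$--classes of distinguished flags of length $n$.

\begin{theorem}\label{T:main}
Let $D$ be any Mumford--Tate domain, and let $n\ge1$.
\begin{itemize}
\item[(a)] There is a bijection $\Upsilon_D^n\leftrightarrow\Lambda^n$.
\item[(b)] The class corresponding to a distinguished flag $\fl_\bullet$ is represented at $\varphi$ by commuting triples $\{e_k,Z_k,\bar e_k\}$, where $e_k\in\fl_k\cap\fg^1$ and $Z_k$ is given by \eqref{E:Z}.
\item[(c)] Two horizontal $\tSL(2)^n$s at $\varphi$ with neutral elements in $\fh$ define the same class if and only if their tuples $(Z_1,\dots,Z_n)$ are $W^0$--conjugate.
\end{itemize}
\end{theorem}

\noindent The proof is given in \S\ref{S:prf}.

\begin{remark}[The faces]\label{R:faces}
For $I\subset\{1,\dots,n\}$, the sum of the triples indexed by $I$ is a horizontal $\tSL(2)$ with neutral element $Z_I=\sum_{k\in I}Z_k$. By (c), its class is determined by the flag. So is the Hodge diamond of its limit mixed Hodge structure: by \cite[Theorem 5.5(d)]{Rob}, $\dim I^{p,q}_\fg$ is the dimension of the subspace of $\fg$ on which $\tad\,\ttE=p$ and $\tad\,Z_I=p+q$.
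\end{remark}

\subsection{Hermitian symmetric domains}

Let $\fs$ be as in \S\ref{S:hor}, decomposed as in \eqref{E:s}; we allow $n=0$. For a Levi subalgebra $\fl$, let $\mathrm{Irr}(\fl)$ be the set of those $L$--conjugacy classes of irreducible homomorphisms $\fs_0\to\fl^\tss$ that have a normalized member.

A \emph{marked flag} is a flag $\fl_\bullet$ of length $n$ together with a class $[\rho]\in\mathrm{Irr}(\fl_0)$. It is \emph{distinguished} if \eqref{E:marked} holds. This condition depends only on the class of $\rho$, because $L_0$ preserves each $\fl_k$ and fixes each $Z_k$. The group $W^0$ acts on distinguished marked flags.

\begin{theorem}\label{T:herm}
For every Mumford--Tate domain $D$, the set $\Upsilon_D(\fs)$ is in bijection with the set of $W^0$--classes of distinguished marked flags.
\end{theorem}

The reduction to a normalized homomorphism is the analogue of the reduction to condition $(H_2)$ in \cite{Sat,Iha}.

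It remains to describe $\mathrm{Irr}(\fl)$. Fix a Cartan subalgebra $\fh_0\ni\varepsilon_0$ of $\fs_0$. Borrowing a term from Adams and Mahmud \cite{AM}, call a linear map $\psi:\fh_0\to\fh\cap\fl^\tss$ \emph{admissible} if
\begin{itemize}
\item it takes the coroot lattice of $\fs_0$ into that of $\fl$, and
\item for each $w\in W_{\fs_0}$ there is $w'\in W_\fl$ with $\psi\circ w=w'\circ\psi$.
\end{itemize}
By \eqref{E:conj}, each class in $\mathrm{Irr}(\fl)$ has a normalized member with $\rho(\fh_0)\subset\fh$. The restriction $\psi=\rho|_{\fh_0}$ is admissible, satisfies $\psi(\varepsilon_0)=\pi_\fl(\ttE)$, and is unique up to $W_\fl\cap W^0$. With $\delta$ the half sum of the positive roots of $\fs_0$, put
\[
 \chi(\psi)\ :=\ \mathrm{rank}\,\fl^\tss+\sum_{w\in W_{\fs_0}}\mathrm{sgn}(w)\,
 \#\{\alpha\in\Delta(\fl)\mid\alpha\circ\psi=\delta-w\delta\}.
\]

\begin{theorem}\label{T:one}
Suppose that all simple factors of $\fl^\tss$ are classical, and let $\psi$ be admissible.
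\begin{itemize}
\item[(a)] We have $\chi(\psi)\ge0$. Equality holds if and only if $\psi$ extends to an irreducible homomorphism $\fs_0\to\fl^\tss$.
\item[(b)] In that case the extensions lie in exactly $2^d$ classes under $L$. Here $d$ is the number of factors $\fso_{2r}$, $r\ge4$, whose standard representation, as an $\fs_0$--module, has a zero weight but no irreducible summand of odd dimension.
\end{itemize}
\end{theorem}

The ambiguity in (b) is the one found by Dynkin \cite{Dyn} in type $D$.

\begin{remark}
By \eqref{E:weyl}, the equations \eqref{E:marked} are also root counts that depend only on $\psi$ and the flag. So for classical $\fg$, Theorems \ref{T:herm} and \ref{T:one} reduce every existence question to counting roots. For an exceptional simple factor of $\fl_0$ one appeals instead to the classifications in \cite{Dyn,Min,dG,Tho}. We do not know whether Theorem \ref{T:one}(a) holds for those factors.
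\end{remark}

\subsection{Proofs of the theorems}\label{S:prf}

\begin{proof}[Proof of Theorem \ref{T:herm}]
By Proposition \ref{P:real}, it suffices to classify graded homomorphisms up to $G^0$. Given a distinguished marked flag, choose a normalized $\rho$ in its class. Proposition \ref{P:exist} extends $\rho$ to an adapted $\upsilon$. By Lemma \ref{L:unique}, the $G^0$--class of $\upsilon$ does not depend on the extension.

A second normalized choice of $\rho$ differs from the first by an element of $L_0$ that fixes $\pi_0(\ttE)$. Such an element fixes $\ttE$ and preserves the flag, so it takes adapted extensions to adapted extensions. Hence the $G^0$--class of $\upsilon$ depends only on the marked flag. It is unchanged by the action of $W^0$.

The resulting map is surjective by Proposition \ref{P:flag}(a) and the necessity in Proposition \ref{P:exist}. It is injective on $W^0$--classes by Proposition \ref{P:flag}(b).
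\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\fs_0=0$. Then $\mathrm{Irr}(\fl_0)$ is a point if $\fl_0=\fh$, and is empty otherwise. Moreover $\fm_k=\fl_k^\tss$. So (a) is a case of Theorem \ref{T:herm}.

By Proposition \ref{P:flag}(a), the class of $\fl_\bullet$ has a representative that is horizontal at $\varphi$ and adapted to some flag. By Proposition \ref{P:flag}(b), that flag is $W^0$--conjugate to $\fl_\bullet$. Since $W^0$ has representatives in $K^0$, we obtain (b).

In (c), tuples coming from the same class are $G^0$--conjugate, and hence $W^0$--conjugate by \eqref{E:conj}. The converse follows from Lemma \ref{L:unique} and Proposition \ref{P:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Admissibility passes to the simple factors of $\fl^\tss$, and $\chi$ is additive over them. So assume that $\fl^\tss$ is simple, with standard representation $V$.

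The character of $V$ pulls back under $\psi$ to a Weyl--invariant sum of integral weights. It is therefore a virtual character
\[
 \Theta=\sum_\lambda m_\lambda\,\mathrm{ch}\,V_\lambda,\qquad m_\lambda\in\bZ,
\]
where the $V_\lambda$ are the irreducible $\fs_0$--modules. Regard $\Theta$ as a class function on the simply connected compact group of $\fs_0$. By \eqref{E:weyl}, $\chi(\psi)$ is the integral of the pulled-back character of $\fl^\tss$. In particular, if $\psi$ extends to a homomorphism, then $\chi(\psi)$ is the dimension of its centralizer. For (a) it thus suffices to prove that $\chi(\psi)\ge0$, and that $\psi$ extends when $\chi(\psi)=0$.

\emph{Type $A$.} The adjoint character is $|\Theta|^2-1$, so $\chi(\psi)=\sum m_\lambda^2-1\ge0$. Equality forces $\Theta=\pm\mathrm{ch}\,V_\lambda$, and the sign is $+$ because $\dim V>0$. Then $V\simeq V_\lambda$ as $\fh_0$--modules, which gives an extension. It is unique up to conjugacy.

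\emph{Types $B$, $C$, $D$.} Let $\eta=1$ if $V$ is orthogonal, and $\eta=-1$ if it is symplectic. The adjoint character is $\frac12\big(\Theta(g)^2-\eta\,\Theta(g^2)\big)$, and $\Theta$ is real. Let $\nu_\lambda\in\{0,\pm1\}$ be the Frobenius--Schur indicator of $V_\lambda$. Integrating gives
\[
 2\chi(\psi)\ =\ \sum_\lambda m_\lambda(m_\lambda-\eta\nu_\lambda).
\]
Each term is nonnegative, and it vanishes only if $m_\lambda\in\{0,\eta\nu_\lambda\}$.

Assume that $\chi(\psi)=0$. Then every $V_\lambda$ that occurs is self-dual and has $m_\lambda=\eta\nu_\lambda$. We must rule out $m_\lambda=-1$. Let $h$ be the sum of the positive coroots of $\fs_0$. For self-dual $V_\lambda$, every weight $\mu$ of $V_\lambda$ satisfies $(-1)^{\mu(h)}=\nu_\lambda$ \cite[Ch.~VIII, \S7, no.~5]{Bou}. So the weight spaces of $V$ with $(-1)^{\mu(h)}=-\eta$ have total dimension
\[
 -\sum_{m_\lambda=-1}\dim V_\lambda .
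\]
A dimension is nonnegative, so this sum is empty.

Thus $\Theta$ is the character of a sum $V'$ of distinct irreducible modules, each carrying a nondegenerate invariant form of sign $\eta$. As $V$ and $V'$ have the same weights, there is an $\fh_0$--equivariant isometry between them. It yields the extension, and (a) follows.

Two extensions define isomorphic modules. After rescaling on each irreducible summand, the isomorphism is an isometry. This gives a single $L$--class in types $B$ and $C$.

In type $D$, the centralizer of an extension in $\mathrm O(V)$ consists of the sign changes of the summands. So its $\mathrm O(V)$--class splits into two $\mathrm{SO}(V)$--classes exactly when all summands have even dimension. Both classes contain extensions of $\psi$ exactly when some isometry of determinant $-1$ centralizes $\psi(\fh_0)$. The centralizer of $\psi(\fh_0)$ is a product of general linear groups and the orthogonal group of the zero weight space. So such an isometry exists exactly when $V$ has a zero weight. This proves (b).
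\end{proof}

\subsection{Polarized relations}

Identify $\Upsilon^1_D$ with Robles's classes $[\fl]$. The polarized relation $[\fl]\preceq[\fl']$ means that $[\fl]$ and $[\fl']$ are the types of two nested faces of the cone of some nilpotent orbit. Kerr, Pearlstein and Robles show that commuting $\tSL(2)$s realize all such relations; see \cite[\S1.5]{KPR}. That is, $[\fl]\preceq[\fl']$ if and only if some horizontal $\tSL(2)^2$ has first factor of class $[\fl]$ and diagonal of class $[\fl']$.

\begin{corollary}\label{C:pol}
On any Mumford--Tate domain, $[\fl]\preceq[\fl']$ if and only if there is a Levi subalgebra $\fm\supset\fl$ such that
\[
 \pi_\fm(\ttE)\in W^0\cdot\pi_{\fl'}(\ttE)\quad\text{and}\quad
 \chi\big(\fm^\tss;\ 2\pi_\fl(\ttE),\ 2\pi_\fm(\ttE)-2\pi_\fl(\ttE)\big)=0 .
\]
\end{corollary}

\begin{proof}
The second condition says that the flag $\fh\subset\fl\subset\fm$ is distinguished. By Theorem \ref{T:main}(a,b), these flags give all the pairs whose first factor has class $[\fl]$. The diagonal has neutral element $2\pi_\fm(\ttE)$. By Theorem \ref{T:main}(c), it has class $[\fl']$ exactly when the first condition holds.
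\end{proof}

\subsection{Examples}

Repeating a term of a flag inserts a trivial $\tSL(2)$, and does not affect \eqref{E:dist}. So if $b_j$ is the number of classes of strictly increasing distinguished flags of length $j$, then $|\Upsilon_D^n|=\sum_jb_j\binom nj$, with $b_0=1$.

\begin{example}[$G_2$ with Hodge numbers $(2,3,2)$]
Let $\alpha$ and $\beta$ be the short and long simple roots, so that $\alpha(\ttE)=0$ and $\beta(\ttE)=1$. Up to $W^0$, the solutions $\fl\ne\fh$ of \eqref{E:rob} are $\fg$ and the rank one Levi subalgebras $\fl_\beta$ and $\fl_{2\alpha+\beta}$.

For the flag $\fh\subset\fl_\beta\subset\fg$, the values of the positive roots on $(Z_1,Z_2)$ are
\[
 (-1,1),\quad(2,0),\quad(1,1),\quad(0,2),\quad(-1,3),\quad(1,3).
\]
So \eqref{E:dist} for $k=2$ reads $2-1-1=0$. The flag through $\fl_{2\alpha+\beta}$ exchanges $Z_1$ and $Z_2$, and is also distinguished. Hence $|\Upsilon^n_D|=1+3n+2\binom n2=(n+1)^2$.
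\end{example}

\begin{example}[Period domain with Hodge numbers $(2,2,2)$]
Here $\fg=\fso_6$ has roots $\pm x_i\pm x_j$, and $\ttE=(1,1,0)$. Let $\Delta(\fl_1)=\{\pm x_1\pm x_3\}$ and $\fl_2=\fg$. Then $Z_1=(2,0,0)$ and $Z_2=(0,2,0)$. The equations \eqref{E:dist} read $2-2=0$ and $3-2-2+1=0$, so the flag is distinguished.

However, $\fl_2$ does not satisfy \eqref{E:rob}, whose two sides are $5$ and $4$. Thus a distinguished flag need not be a chain of one-variable parameters.
\end{example}

\begin{example}[$F_4$ with Hodge numbers $(6,14,6)$]
We verify Example \ref{eg:intro}. Identify $\fh$ with $\bC\op\bC^3$ so that the Killing form is a multiple of the dot product, $\ttE=(2;0)$, and $W^0$ is the group of signed permutations of the last three coordinates. The long roots in $\fg^1$ have coroots $(1;\pm1,\pm1,\pm1)$. Four of them with an even number of minus signs are mutually orthogonal and sum to $2\ttE$.

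The values of the roots on these four coroots are the permutations of $(\pm2,0,0,0)$, $(\pm1,\pm1,0,0)$ and $(\pm1,\pm1,\pm1,\pm1)$. So they span a flag of type $A_1\subset C_2\subset C_3\subset F_4$, for which \eqref{E:dist} reads $k-k=0$. This gives a horizontal $\tSL(2)^4$.

The diagonal of $r$ of its factors has neutral element $(r;v)$ with $v\cdot v=r(4-r)$. Here $v=(\pm1,\pm1,\pm1)$ for $r=1,3$; it is a permutation of $(\pm2,0,0)$ for $r=2$; and $v=0$ for $r=0,4$. These five classes are distinct, so they exhaust $\Upsilon^1_D$ by \cite[Example 1.2]{Rob}. Diagonals of disjoint sets of factors realize every tuple $(r_1,\dots,r_n)$ with sum $R\le4$.

Conversely, the neutral elements $(r_i;v_i)$ of commuting triples are orthogonal, so $v_i\cdot v_j=-r_ir_j$ for $i\neq j$. Then $|\sum v_i|^2=R(4-R)$, which forces $R\le4$. By Theorem \ref{T:main}(c), it remains to see that the $r_i$ determine the $v_i$ up to $W^0$.

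If $R=4$, then $\sum v_i=0$, and we may omit one nontrivial factor. So assume $R\le3$. Apart from single factors, the cases up to order are $(1,1)$, $(1,1,1)$ and $(1,2)$. Normalize $v_1=(1,1,1)$. The remaining vectors are distinct permutations of $(1,-1,-1)$ in the first two cases, and a permutation of $(-2,0,0)$ in the third. In each case the stabilizer of $v_1$ permutes the choices transitively.
\end{example}

\begin{example}[Balls in the period domain with Hodge numbers $(2,4,2)$]
Let $B$ be the two-dimensional ball, so that $\fs=\fs_0=\fsl_3$. Its adjoint representation has Hodge numbers $(2,4,2)$, and gives an irreducible normalized homomorphism into $\fl_0=\fg=\fso_8$. This representation has even dimension and a zero weight. By Theorems \ref{T:herm} and \ref{T:one}, there are two classes in $\Upsilon_D(\fs)$ with the same $\psi$. So Theorem \ref{T:main}(c) does not extend from polydiscs to all Hermitian symmetric domains.
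\end{example}

\end{document}
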